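\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}[lema]{Theorem}
\newtheorem{preg}[lema]{Question}
\newtheorem{coro}[lema]{Corollary}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Cup products and the fixed point property]{Cup products and the fixed point property for presentation complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex of the presentation $\langle a,b\mid a^{27}[a,b],\, b^{243}[a,b]^3,\, [a,b]^9\rangle$ has Euler characteristic $2$. We show, by evaluating one cup product on its three $2$-cells, that it has the fixed point property. This gives short proofs, with no computer calculation, of I.~Sadofschi Costa's answers to two questions of R.H.~Bing.
\end{abstract}

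\maketitle

\section{Introduction}

Two of the questions in Bing's 1969 survey \cite{Bing} concern polyhedra of low dimension with the \textit{fixed point property}, that is, polyhedra on which no continuous self-map moves every point. Both were answered by Sadofschi Costa \cite{Sadofschi} with the help of a computer. The purpose of this note is to answer them by hand.

Lopez \cite{Lopez} had found a compact polyhedron of dimension eight that has the fixed point property although its Euler characteristic is even. The first question asks for the same in dimension two.

\begin{preg}[Bing's Question 1]\label{Q1}
Can a compact polyhedron of dimension two have both the fixed point property and even Euler characteristic?
\end{preg}

Waggoner \cite{Waggoner} studied the simply connected case, and Barmak and Sadofschi Costa \cite{BarmakSadofschi} ruled out all abelian fundamental groups. The affirmative answer in \cite{Sadofschi} comes from an efficient presentation of a group of order $243$. A GAP program lists the endomorphisms of this group and computes their action on its Schur multiplier, and a comparison with the classifying space then shows that no self-map of the presentation complex has Lefschetz number zero.

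We take from \cite{Sadofschi} the idea of excluding Lefschetz number zero by a congruence, but we use different complexes, for which the congruence can be read off from the relators. The proof consists of Lemma \ref{Cup} and Theorem \ref{Main}. It needs only cellular cohomology and the Lefschetz fixed point theorem, and it uses no information about the fundamental group. The choice of relators was suggested by the fact that, for an odd prime $p$, the automorphism group of a nonsplit metacyclic $p$-group is a $p$-group \cite{Menegazzo, Curran}. That fact plays no part in the argument.

\begin{preg}[Bing's Question 8]\label{Q8}
Suppose that a compact polyhedron has the fixed point property, and loses it when a disk is glued on along an arc. How small can its dimension be?
\end{preg}

As noted in \cite{Sadofschi}, the dimension is at least $2$, because the only finite graphs with the fixed point property are trees, and these stay contractible when the disk is added. The two-dimensional example given there needs a second group, again checked by computer. In Theorem \ref{Disk} we follow the same strategy with two members of a single family of complexes.

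\section{The complexes $X_q$}

Let $q\geq 3$ be an odd integer and write $c=[a,b]=aba^{-1}b^{-1}$. We denote by $X_q$ the complex of the presentation
$$\langle a,b \mid a^{q^3}c,\ \ b^{q^5}c^{q},\ \ c^{q^2}\rangle .$$
Like every finite presentation complex, it is a compact polyhedron. It has one $0$-cell, two $1$-cells $a,b$ and three $2$-cells $e_1,e_2,e_3$, numbered in the order of the relators. Their cellular boundaries are
\begin{equation}\label{Boundary}
\partial e_1=q^3a,\qquad \partial e_2=q^5b,\qquad \partial e_3=0 .
\end{equation}
Hence $\chi(X_q)=2$, the group $H_1(X_q)$ is finite, and $H_2(X_q)\cong\Z$ is generated by $e_3$.

Homology is taken with coefficients in $\Z$, and cohomology with coefficients in $\Z/q^3$. By \eqref{Boundary} all cellular coboundaries vanish, so a cohomology class is the same thing as a cellular cochain. Let $\alpha,\beta\in H^1(X_q;\Z/q^3)$ be the basis dual to $a,b$.

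\begin{lema}\label{Cup}
Up to a common sign, the values of $\alpha\smile\beta$ on $e_1,e_2,e_3$ are $1,q,q^2$.
\end{lema}

\begin{proof}
Let $K$ be the complex of $\langle a,b\mid a^{q^3},\,b^{q^3},\,c\rangle$, with $2$-cells $A,B,T$. Its coboundaries also vanish modulo $q^3$. Let $\alpha',\beta'\in H^1(K;\Z/q^3)$ be dual to $a,b$. The product $\alpha'\smile\beta'$ vanishes on $A$, because $\beta'$ restricts to zero on the closure of $A$. Likewise it vanishes on $B$. Its value on $T$ is $\pm1$, because the closure of $T$ is the standard torus.

Each relator of $X_q$ is a product of relators of $K$. Accordingly, the identity of the $1$-skeleton extends to a cellular map $g:X_q\to K$ with
$$g_\# e_1=A+T,\qquad g_\# e_2=q^2B+qT,\qquad g_\# e_3=q^2T .$$
The lemma follows, since $\alpha\smile\beta=g^*(\alpha'\smile\beta')$.
\end{proof}

\begin{teo}\label{Main}
If a map $f:X_q\to X_q$ acts on $H_2(X_q)$ as multiplication by $d$, then $d\equiv d^2 \pmod q$. Consequently $X_q$ has the fixed point property.
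\end{teo}

\begin{proof}
To prove the congruence we may assume that $f$ is cellular. Write $f_\#a=ia+jb$ and $f_\#b=ka+lb$. Since $f_\#$ commutes with the boundary \eqref{Boundary}, there are integers $u,s,t$, with $j=q^2u$, such that
$$f_\#e_1=ie_1+ue_2+se_3,\qquad f_\#e_2=q^2ke_1+le_2+te_3,\qquad f_\#e_3=de_3 .$$
The cup product of classes of degree one is anticommutative, and $q$ is odd, so $\alpha\smile\alpha=\beta\smile\beta=0$. Therefore
$$f^*(\alpha\smile\beta)=(i\alpha+k\beta)\smile(j\alpha+l\beta)=\Delta\,(\alpha\smile\beta),\qquad\text{where }\Delta=il-jk .$$
Evaluating this identity on $e_1,e_2,e_3$ with Lemma \ref{Cup} gives, modulo $q^3$,
$$i+qu+q^2s\equiv\Delta,\qquad q^2k+ql+q^2t\equiv q\Delta,\qquad q^2d\equiv q^2\Delta .$$
Thus each of $i$, $l$ and $d$ is congruent to $\Delta$ modulo $q$. As $q$ divides $j$, we get
$$d\equiv\Delta\equiv il\equiv d^2\pmod q .$$

In particular $d\neq-1$, because $q$ does not divide $2$. Since $H_1(X_q)$ is finite, every self-map of $X_q$ has Lefschetz number $1+d\neq0$, and hence has a fixed point.
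\end{proof}

Taking $q=3$ answers Question \ref{Q1}.

\begin{coro}
The complex of $\langle a,b\mid a^{27}[a,b],\, b^{243}[a,b]^3,\, [a,b]^9\rangle$ is a compact two-dimensional polyhedron with the fixed point property and Euler characteristic $2$.
\end{coro}

We will use the standard fact that a wedge $P\vee Q$ of two polyhedra with the fixed point property has it too. Indeed, suppose that a self-map $f$ moves the wedge point $v$, say into $P$, and let $\rho:P\vee Q\to P$ collapse $Q$. A fixed point of $\rho f|_P$ cannot be $v$, so it is a fixed point of $f$. As in \cite{Sadofschi}, this yields the following.

\begin{coro}
Every integer $n\geq1$ is the Euler characteristic of a compact two-dimensional polyhedron with the fixed point property.
\end{coro}

\begin{proof}
The wedge of a disk and $n-1$ copies of $X_3$ is such a polyhedron.
\end{proof}

For Question \ref{Q8} we need one more property of $X_q$. A class in $H_2$ is called \textit{spherical} if it lies in the image of the Hurewicz homomorphism.

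\begin{lema}\label{Spherical}
The class $q^{10}e_3\in H_2(X_q)$ is spherical.
\end{lema}

\begin{proof}
In $G=\pi_1(X_q)$ the first relation says that $c=a^{-q^3}$, or equivalently that $bab^{-1}=a^{q^3+1}$. The other two then give $b^{q^5}\in\langle a\rangle$ and $a^{q^5}=1$. So $\langle a\rangle$ is a normal subgroup, and both its order and its index divide $q^5$. Hence $|G|$ divides $q^{10}$. The sum of the $|G|$ lifts of $e_3$ to the universal cover is a cycle, namely the transfer of $e_3$. This cycle is spherical by the Hurewicz theorem, and it projects to $|G|e_3$.
\end{proof}

Fixed points will be removed by means of the following result of Nielsen theory. A \textit{local separating point} is a point that disconnects one of its connected open neighborhoods, and the \textit{Nielsen number} $N(f)$ counts the fixed point classes of $f$ with nonzero index.

\begin{teo}[Jiang, {\cite[Main Theorem]{Jiang}}]\label{Jiang}
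Let $Y$ be a compact connected polyhedron that has no local separating points and is not a surface, with or without boundary. Then every map $f:Y\to Y$ is homotopic to a map with exactly $N(f)$ fixed points.
\end{teo}

We can now show that the dimension asked for in Question \ref{Q8} is $2$. The idea of wedging two complexes associated with coprime integers is from \cite{Sadofschi}, and that of factoring a map through $S^2$ is from \cite[Section 3]{BarmakSadofschi}, where it is traced to Waggoner.

\begin{teo}\label{Disk}
The polyhedron $X=X_3\vee X_5$ has the fixed point property, and there is a compact two-dimensional polyhedron $Y$ that lacks it and is reduced to $X$ by an elementary collapse of a $2$-simplex.
\end{teo}

\begin{proof}
The first assertion follows from Theorem \ref{Main} and the remark on wedges. Triangulate $X$ with the wedge point $v$ as a vertex, and choose edges $vw$ in $X_3$ and $vw'$ in $X_5$. Let $Y$ be obtained by gluing a new triangle $vww'$ along the arc $vw\cup vw'$. It collapses to $X$ through the free edge $ww'$.

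We check the hypotheses of Theorem \ref{Jiang}. The link of the $0$-cell of $X_q$ is connected, because the corners of $e_3$ already join the four ends of $a$ and $b$. Every other point of $X_q$ has a neighborhood made of half-disks glued along their diameter. So $X_q$ has no local separating points. The new triangle joins the two components of the link of $v$ in $X$ and keeps the links of $w$ and $w'$ connected, so $Y$ has no local separating points either. Also $Y$ is not a surface, since more than two sheets meet along the $1$-cell $a$ of $X_3$.

Let $e,e'\in H_2(Y)$ be the classes of the cells $e_3$ of $X_3$ and $X_5$. Choose integers $\lambda,\mu$ with $3^{10}\lambda+5^{10}\mu=-1$. By Lemma \ref{Spherical} there is a map $\sigma:S^2\to Y$ representing $3^{10}\lambda e+5^{10}\mu e'$. Define $r:Y\to S^2$ by retracting $Y$ onto $X$, collapsing the four $1$-cells of $X$ to a point, and mapping each of the six resulting spheres to $S^2$ with degree $1$. Then $r\sigma$ has degree $-1$, so $f=\sigma r:Y\to Y$ has trace $-1$ on $H_2(Y)$. As $H_1(Y)$ is finite, the Lefschetz number $L(f)$ is $0$.

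Since $f$ factors through a simply connected space, it has at most one nonempty fixed point class, and the index of that class is $L(f)=0$. Hence $N(f)=0$, and Theorem \ref{Jiang} provides a self-map of $Y$ with no fixed points.
\end{proof}

\end{document}
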